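\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{La}[Thm]{Lemma}
\newtheorem{Hyp}[Thm]{Hypothesis}
\newtheorem{Prob}[Thm]{Problem}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\col}{\operatorname{col}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Point-primitive generalised quadrangles]{Diagonal actions, product actions, and point-primitive generalised quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bamberg, Popiel and Praeger conjectured that a point-primitive collineation group of a thick finite generalised quadrangle is affine or almost simple. They excluded the holomorph compound O'Nan--Scott type, and Di and Feng excluded the holomorph simple type. We exclude the simple diagonal and compound diagonal types, and all product actions with more than two factors. In the two cases that remain, the order $(s,t)$ is very special: $s+t$ divides $st+1$ and has the same prime divisors as the order of the socle. In particular, the conjecture holds whenever $s$ and $t$ have a common factor, and for every order for which a generalised quadrangle is known to exist.
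\end{abstract}

\maketitle

\section{Introduction}

Every known point-primitive collineation group of a thick finite generalised quadrangle is affine or almost simple. Bamberg, Popiel and Praeger~\cite{BPP} conjectured that there are no others. By the O'Nan--Scott Theorem, in the form given in~\cite{Praeger}, this amounts to excluding six types of primitive group: holomorph simple (HS), holomorph compound (HC), simple diagonal (SD), compound diagonal (CD), product action (PA) and twisted wreath (TW). The first two are known not to occur~\cite{DF,BPP}.

Our main result excludes two more types and restricts the other two. We write $\pi(n)$ for the set of primes dividing an integer $n$, and $n_p$ for its $p$-part.

\begin{Thm}\label{main}
Let $G$ be a point-primitive collineation group of a thick finite generalised quadrangle of order $(s,t)$. Then $G$ does not have O'Nan--Scott type SD or CD. If $G$ is neither affine nor almost simple, then it is as in Table~\ref{tab}.
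\end{Thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Type & Socle & Necessary conditions\\
\midrule
PA & $T^2$ & $s+t$ divides $st+1$, and $\pi(s+t)=\pi(|T|)$;\\
&& $|K|$ is even and divides both $s-1$ and $t+1$;\\
&& $K$ contains no non-trivial Sylow subgroup of $T$;\\
&& the odd part of $s+1$ divides $t-1$\\
\midrule
TW & $T^r$ & $s+t$ divides $st+1$, and $\pi(s+t)=\pi(|T|)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The cases left by Theorem~\ref{main}. The group $T$ is non-Abelian simple, and for type PA a point stabiliser in the socle is $K\times K$.}\label{tab}
\end{table}

Up to duality, the known generalised quadrangles have order $(q,q)$, $(q,q^2)$, $(q^2,q^3)$ or $(q-1,q+1)$, with $q$ a prime power. Since $|T|$ is even and has at least three prime divisors, we obtain the following.

\begin{Cor}
A point-primitive collineation group of a thick finite generalised quadrangle of order $(s,t)$ is affine or almost simple if $\gcd(s,t)>1$, if $st$ is even, or if $|\pi(s+t)|\le 2$. This covers the orders of all known examples.
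\end{Cor}

Let us compare this with earlier work. Bamberg et al.~\cite{BGMRS} showed that a group which is primitive on both points and lines is almost simple, and Burness, Feng and Lu~\cite{BFL} have classified the flag-transitive examples of that kind. Assuming only point-primitivity, \cite[Theorem~1.1]{BPP} excludes type HC, lists the possibilities for $T$ in types HS, SD and CD, allows up to four factors in type PA, and gives only a bound on fixed points in type TW. Di and Feng~\cite{DF} excluded type HS and shortened the lists for types SD and CD, each of which still contained several infinite families. Theorem~\ref{main} empties both lists. It does not settle the whole conjecture, and it says nothing new about affine or almost simple groups.

The lists in \cite{BPP,DF} come from upper bounds on the number of fixed points of a collineation. Such bounds cannot exclude simple groups with small centralisers. We use divisibility instead, to force Sylow subgroups to fix lines, and we then study how line stabilisers factorise these subgroups.

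Sections~\ref{s:coll} and~\ref{s:groups} collect facts about collineations and about simple groups. Section~\ref{s:diag} treats diagonal actions of arbitrary finite groups, a class which is closed under passing to fixed subquadrangles. Type SD is excluded in Section~\ref{s:SD}, and the product types are handled in Section~\ref{s:PA}. Theorem~\ref{main} is proved in Section~\ref{s:proof}, and Section~\ref{s:open} discusses what remains.

\section{Points fixed or moved by a collineation}\label{s:coll}

Throughout, $\Q$ is a thick finite generalised quadrangle of order $(s,t)$, with point set $\cP$ of size $v$. Our terminology follows~\cite{FGQ}. We write $P\sim P'$ for distinct collinear points. A \emph{partial ovoid} is a set of pairwise non-collinear points. For a collineation $g$, let $\fix(g)$ be the number of fixed points and $\col(g)$ the number of points $P$ with $P\sim P^g$.

\begin{La}\label{basic}
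\begin{enumerate}[\upshape(i)]
\item $\Q$ has $v=(s+1)(st+1)$ points and $(t+1)(st+1)$ lines. We have $t\le s^2$, so $v<(s+1)^4$. A partial ovoid has at most $st+1$ points.
\item If a subquadrangle, possibly thin, has order $(s',t')$, then $s=s'$ or $s\ge s't'$, and $t=t'$ or $t\ge s't'$.
\item Every collineation satisfies $(t+1)\fix(g)+\col(g)\equiv st+1\pmod{s+t}$.
\item Suppose that $s+t$ divides $st+1$. Then $\gcd(s,t)=1$, $s+t$ divides $s^2-1$, and $(st+1)/(s+t)<s$. If $s+1$ is a power of $2$, then $t\equiv1\pmod4$. If $4\mid s+1$ and $\pi(s+t)\subseteq\pi(s+1)$, then $t=s+2$.
\end{enumerate}
\end{La}

\begin{proof}
For (i)--(iii) see \cite[1.2.1, 1.2.3, 1.8.1, 1.9.1, 2.2.1]{FGQ}. For (iv), note that $st+1=s(s+t)-(s^2-1)$. If $s+1$ is a power of $2$ and $4\nmid s+t$, then $s+t$ divides $s-1$, which is absurd. Under the last hypothesis, $s+t$ divides $2(s+1)$.
\end{proof}

Call a set of points \emph{closed} if it is the fixed point set of a group of collineations. We regard it as a geometry whose lines are those containing at least two of its points. A group fixing a point $P$ and a line $\ell$ not through $P$ also fixes the point of $\ell$ collinear with $P$. Hence, as in \cite[2.4.1]{FGQ}, a closed set on which some collineation group is transitive is a partial ovoid, a subset of a line, a grid, a dual grid or a thick subquadrangle; compare \cite[Theorem~3.3]{DF}. We count a $2\times2$ grid as a grid, so a \emph{dual grid} has at least three lines on each point.

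In the next lemma, (i) is the argument of \cite[Lemma~5.2]{BPP}, which follows Yoshiara~\cite{Y}. Part (ii) is in the spirit of known results on the prime divisors of the parameters of partial difference sets~\cite{Ma}. The count in (iii) is as in \cite[Proposition~3.2]{DF}.

\begin{La}\label{counts}
Let $g\ne1$ be a collineation and $p$ a prime.
\begin{enumerate}[\upshape(i)]
\item If $\col(g)=v$, then $g$ fixes the line through $P$ and $P^g$ for every point $P$.
\item If $g$ has order $p$, $\fix(g)=0$ and $\col(g)\in\{0,v\}$, then $p\mid s+t$.
\item Suppose that $g$ is an involution and that each fixed point is on exactly $\lambda$ fixed lines. If $p$ divides $s+1$ and $s+t$, then $p$ divides $(\lambda-2)\fix(g)$.
\end{enumerate}
\end{La}

\begin{proof}
(i) If that line is not fixed, take a third point $R$ on it. Then $R,R^g,P^g$ form a triangle.

(ii) The collinearity matrix $A$ has eigenvalues $s(t+1)$, $s-1$ and $-(t+1)$. With $J$ the all-ones matrix, the projections onto the last two eigenspaces are
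\[
E_1=\frac1{s+t}\Bigl(A+(t+1)I-\frac{t+1}{st+1}J\Bigr),\qquad
E_2=\frac1{s+t}\Bigl((s-1)I-A+\frac1{s+1}J\Bigr).
\]
Suppose that $p\nmid s+t$. Then $p$ does not divide both $s+1$ and $st+1$, so some $E_i$ has $p$-adic integer entries. Its image is a summand of the free $\mathbb Z_p\langle g\rangle$-module $\mathbb Z_p\cP$, so $gE_i$ has trace zero. Thus $\col(g)$ is $(s+1)(t+1)$ or $st+1$, a contradiction.

(iii) We have $P\sim P^g$ exactly when $P$ is a non-fixed point of a fixed line, and this line is unique. So $\col(g)\equiv-\lambda\fix(g)\pmod{s+1}$. Now apply Lemma~\ref{basic}(iii), noting that $t\equiv1\pmod p$.
\end{proof}

\begin{Pro}\label{arith}
Let $M=M_1\times\dots\times M_m$ be a point-regular collineation group, with $m\ge2$ and all $M_i\ne1$. Suppose that every inner automorphism of each $M_i$ is induced by a collineation fixing a given point $O$. Then $\col(g)\in\{0,v\}$ for all $g\in M_i$. Moreover, $s+t$ divides $st+1$ and $\pi(s+t)=\pi(v)$.
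\end{Pro}

\begin{proof}
For $y\in M$ and $g\in M_i$, we have $O^y\sim O^{yg}$ if and only if $O\sim O^{ygy^{-1}}$, and this holds if and only if $O\sim O^g$. This proves the first assertion, and Lemma~\ref{counts}(ii) gives $\pi(v)\subseteq\pi(s+t)$.

By Lemma~\ref{basic}(iii), it remains to find $1\ne g\in M$ with $\col(g)=0$. If no $M_i$ contains such an element, then each $M_i$-orbit lies on a line fixed by $M_i$. Since $M$ fixes no line, there are $i,j$ for which these lines through $O$ differ. By normality they differ at every point. So $\col(ab)=0$ for $1\ne a\in M_i$ and $1\ne b\in M_j$, as there are no triangles.
\end{proof}

\section{Some properties of non-Abelian finite simple groups}\label{s:groups}

The Classification of Finite Simple Groups enters through the following lemma. As usual, $\PSL^+=\PSL$ and $\PSL^-=\mathrm{PSU}$.

\begin{La}\label{cfsg}
Let $T$ be a non-Abelian finite simple group.
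\begin{enumerate}[\upshape(i)]
\item If a Sylow $2$-subgroup has an Abelian subgroup of index at most $2$, then $T$ is $\PSL_2(q)$, $\PSL_3^\varepsilon(q)$ with $q$ odd, $\Alt_7$, $\mathrm M_{11}$, $\mathrm J_1$ or ${}^2\mathrm G_2(q)$. These groups have one class of involutions.
\item If some involution has an Abelian centraliser, then $T\cong\PSL_2(2^f)$.
\item Let $X$ be a non-cyclic Abelian Sylow $p$-subgroup, with $p$ odd and $4\nmid|N_T(X)|$. Then $T\cong\PSL_2(p^f)$, or $T\cong\PSL_n^\varepsilon(q)$ with $p\nmid q$. In the latter case, let $e$ be the order of $\varepsilon q$ modulo $p$. Then either $n=3$, $p\ge5$ and $3$ divides $|N_T(X)|$, or $e\ge3$ is odd, $2e\le n<4e$ and $e$ divides $|N_T(X)|$.
\item If $T$ is the socle of a primitive group and a point stabiliser $K$ in $T$ has odd order, then $K$ contains a non-trivial Sylow subgroup of $T$.
\end{enumerate}
\end{La}

\begin{proof}
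(i) If the Sylow subgroup is non-Abelian, then it is not of Suzuki or $\mathrm{PSU}_3(2^f)$ type, so the $2$-fusion system of $T$ is reduced \cite[Chapter~16]{A11}. By \cite[Proposition~5.2]{AOV} the Sylow subgroup is dihedral, semidihedral or wreathed. Now apply the theorems of Walter, Gorenstein--Walter and Alperin--Brauer--Gorenstein; see~\cite{Gor}.

(ii) This is read from the lists of involution centralisers in \cite{AS} and \cite[Chapters~4 and~5]{GLS}.

(iii) In an alternating group, $N_T(X)$ contains a subgroup of index $2$ in $C_{p-1}\wr\Sym_2$. For the sporadic groups and the Tits group see~\cite{ATLAS}. In defining characteristic only $\PSL_2(p^f)$ has Abelian Sylow subgroups. Otherwise $N_T(X)/C_T(X)$ is a relative Weyl group of rank at least $2$ \cite{BMM,EM}, except that it is $Q_8$ for $\PSL_3^\varepsilon(q)$ with $p=3$. For $\PSL_n^\varepsilon(q)$ this relative Weyl group is $\Sym_n$ with $p>n$ if $e=1$, and $C_e\wr\Sym_{\lfloor n/e\rfloor}$ if $e>1$. For the other classical groups it has index at most $2$ in some $C_{2d}\wr\Sym_w$ with $w\ge2$. For the exceptional groups its order is divisible by $4$, by the tables in~\cite{BMM}.

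(iv) By \cite[Theorem~2]{LS}, $K$ is a Borel subgroup of $\PSL_2(q)$, the normaliser of a Singer torus in $\PSL_n^\varepsilon(q)$ with $n$ an odd prime, or the normaliser of a Sylow subgroup of prime order in an alternating or sporadic group. In the second case use a primitive prime divisor.
\end{proof}

Part (i) applies if a Sylow $2$-subgroup has a self-centralising subgroup of order at most $4$, since it then has a cyclic subgroup of index at most $2$.

We also need two classical theorems. Glauberman's $Z^*$-theorem~\cite{Gl} says that an involution which is conjugate to no other element of a Sylow $2$-subgroup containing it is central modulo the largest normal subgroup of odd order. The second is due to Aschbacher.

\begin{La}[\cite{A73}]\label{asch}
Let $D$ be a normal set of involutions in a non-Abelian finite simple group $T$. Suppose that the product of any two distinct commuting elements of $D$ lies in $D$, and that the commuting graph on $D$ is disconnected. Then $T$ has a strongly embedded subgroup, and hence one class of involutions.
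\end{La}

\section{Diagonal actions of finite groups}\label{s:diag}

The following hypothesis is in force throughout this section.

\begin{Hyp}\label{hypD}
Let $C$ be a finite group, let $k\ge3$, and put $m=k-1$. The group $\Gamma=C^k$ acts on $\Q$ by collineations, not necessarily faithfully. It is transitive on points, and the stabiliser of the point $O$ is $\hat C=\{\hat c\mid c\in C\}$, where $\hat c=(c,\dots,c)$.
\end{Hyp}

We let $C$ act on $\Q$ through $\hat C$. Write $c_{(i)}$ for the element of $\Gamma$ with $c$ in position $i$ and $1$ elsewhere, and $E^m$ for $E^m\times1$ when $E\le C$. Any $m$ of the factors generate a point-regular group, so Proposition~\ref{arith} gives
\[
s+t\mid st+1\qquad\text{and}\qquad\pi(s+t)=\pi(|C|).
\]
In particular $|C|$ is coprime to $st$, and $t\equiv1$ modulo every prime divisor of $s+1$. The set $\Delta_i=\{c\in C\mid O\sim O^{c_{(i)}}\}$ is a normal subset of $C$. For $c\in\Delta_i$, the element $c_{(i)}$ fixes the line through $O$ and $O^{c_{(i)}}$, by Lemma~\ref{counts}(i).

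For $E\le C$, let $\cP(E)$ be the $E^k$-orbit of $O$. The group $E^m$ is regular on it. The fixed point set of $Y\le C$ is $\cP(C_C(Y))$. So if $E$ is a centraliser in $C$, for instance a maximal Abelian subgroup, then $\cP(E)$ is closed. If it is a thick subquadrangle, then it satisfies Hypothesis~\ref{hypD} with $E$ in place of $C$.

An \emph{$O$-line} is a line through $O$. An element or subgroup of $C$ is \emph{active} if it fixes an $O$-line. As $|C|$ is coprime to $st$, an active $p$-subgroup fixes at least two $O$-lines, and at least two points on each of them. We say that $E$ \emph{meets} an $O$-line $\ell$ if $\ell$ contains a point of $\cP(E)$ other than $O$. In that case $C_C(E)$ fixes $\ell$.

Finally, $R\le C$ \emph{splits} over two $O$-lines $\ell_1,\ell_2$ if it fixes both and $R^m=UW$, where $U$ and $W$ are their stabilisers in $R^m$. Here $U\cap W=1$, both groups are normalised by $\hat R$, and both have order dividing $s+1$. Equivalently, $R^k$ is the product of its two line stabilisers.

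\begin{La}\label{struct}
Let $E$ be a centraliser in $C$.
\begin{enumerate}[\upshape(i)]
\item If $\cP(E)$ is a grid, then $E$ and its Sylow subgroups split over the two $O$-lines of the grid. In particular, $|E|^m$ divides $(s+1)^2$.
\item If $R$ splits, then so does $C_R(Y)$ for all $Y\le R$. If moreover $R_0\le R$ meets neither line, then $|R_0|^2\le|R|$.
\item If $\cP(E)$ is a dual grid, then there are homomorphisms $\psi_i\colon E\to\{\pm1\}$, not all trivial, with $\psi_1\cdots\psi_k=1$ and $\Delta_i\cap E=E\setminus\ker\psi_i$. The elements of $\Delta_i\cap E$ are involutions. The centre $Z(E)$ is a $2$-group, and if it meets an $O$-line then $E$ is an elementary Abelian $2$-group.
\item If $\cP(E)$ is thick and $E$ is Abelian, then $E$ is an elementary Abelian $2$-group and $\cP(E)$ has order $(q-1,q+1)$, where $q^3=|E|^m$.
\end{enumerate}
\end{La}

\begin{proof}
(i) A collineation interchanging the parallel classes of a $u\times u$ grid maps at least one and at most $2u$ points to equal or collinear points. Since $e_{(i)}$ centralises a transitive group, it could do this only if $u=2$. But then $|E|=m=2$ and $E^k$ induces the regular four-group, which preserves the classes. So $E^k$ preserves the classes, and $E$ splits.

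Let $R$ be a Sylow $p$-subgroup of $E$. Any $p$-subgroup of $E^k$ containing $\hat R$ lies in $R^k$, as one sees from its projections. So $R^k$ contains Sylow $p$-subgroups of both line stabilisers, and $R$ splits by comparing orders.

(ii) Factorisations in $UW$ are unique, so an element centralised by $\hat Y$ has both factors centralised by $\hat Y$. If $R_0$ meets neither line, then $R_0^m$ intersects $U$ and $W$ trivially, so $|R_0|^m\le\min(|U|,|W|)$.

(iii) The collinearity graph of $\cP(E)$ is complete bipartite, and the action of $E^k$ on its two parts defines the $\psi_i$. If $\psi_i(e)=-1$, then $e_{(i)}$ fixes a line with just two points of $\cP(E)$, so $e^2=1$. Hence every such $e$ inverts $\ker\psi_i$, and $Z(E)$ is a $2$-group. If $Z(E)$ meets an $O$-line, then some such $e$ is central.

(iv) By De Winter and Thas~\cite{DWT}, a thick finite generalised quadrangle with an Abelian point-regular group arises from a generalised hyperoval. The group is then an elementary Abelian $2$-group, and the order is as stated.
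\end{proof}

\begin{La}\label{closure}
Suppose that $C$ fixes the $O$-lines $\ell_1,\ell_2$. Let $C_0$ be generated by a normal subset $\Sigma$ of $C$, each element of which lies in a subgroup that splits over $\ell_1,\ell_2$. Then $|C_0|^m\le(s+1)^2$. In particular, $C_0\ne C$.
\end{La}

\begin{proof}
Let $B=\Gamma_{\ell_1}\Gamma_{\ell_2}$. Each $\Sigma_{(i)}$ is a normal subset of $\Gamma$ contained in $B$, so $B\Sigma_{(i)}=\Gamma_{\ell_1}\Sigma_{(i)}\Gamma_{\ell_2}\subseteq B$. Hence $\hat CC_0^k\subseteq B$, and $|B|\le(s+1)^2|C|$.
\end{proof}

\begin{La}\label{twolines}
Let $Z\le C$ be Abelian and meet at least two $O$-lines, and put $J=C_C(Z)$. Then $\cP(J)$ is a grid or $J$ is an elementary Abelian $2$-group.
\end{La}

\begin{proof}
By Lemma~\ref{struct}(iii) we may assume that $\cP(J)$ is thick, and hence that $J=C$. Then $C$ fixes two lines $\ell_1,\ell_2$ met by $Z$. Suppose that the subgroup $C_0$ generated by the elements $c$ with $c^2\ne1$ is non-trivial. A maximal Abelian subgroup $E$ containing such an element also contains $Z$, so $\cP(E)$ is a grid by Lemma~\ref{struct}(iii,\,iv). Thus Lemma~\ref{closure} applies to $C_0$. All elements outside $C_0$ are involutions, so they invert $C_0$, and $C_0$ is a maximal Abelian subgroup of index $2$. Therefore $\cP(C_0)$ is a grid and
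\begin{equation}\label{small}
st+1\le2^m(s+1).
\end{equation}

Take $c\notin C_0$. Then $E=C_C(c)$ is elementary Abelian of order at least $4$ and contains $Z$. By Lemma~\ref{closure}, $\cP(E)$ is not a grid. If it is a dual grid, then $t+1\ge|E|^m/2\ge2^{m+1}$, contrary to~\eqref{small}. So it is a proper subquadrangle of order $(q-1,q+1)$, with $q$ a power of $2$ and $q^3\ge4^m$. By Lemma~\ref{counts}(iii) with $\lambda=q+2$, the number $s+1$ is a power of $2$. Hence $C$ is a $2$-group by Lemma~\ref{struct}(i), and $t=s+2$ by Lemma~\ref{basic}(iv). Now \eqref{small} gives $q<s+1\le2^m<q^2$, contradicting Lemma~\ref{basic}(ii).
\end{proof}

We next find subgroups to which Lemma~\ref{twolines} applies. Counting flags shows that the $\Gamma$-orbit of a line $\ell$ contains exactly
\[
w(\ell)=(s+1)|C|/|\Gamma_\ell|
\]
$O$-lines. The sum of these numbers over all orbits is $t+1$.

\begin{La}\label{odd}
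Let $p$ be an odd prime dividing $s+1$, and let $X$ be a Sylow $p$-subgroup of $C$. Then $Z(X)$ meets two $O$-lines and $\cP(C_C(Z(X)))$ is a grid. These are the only $O$-lines fixed by $X$, and $X$ splits over them.
\end{La}

\begin{proof}
The number of $X$-invariant $O$-lines $\ell$ with $p\nmid w(\ell)$ is congruent to $t+1\equiv2$ modulo $p$, so there are at least two. For such a line, a Sylow $p$-subgroup $S\ge\hat X$ of $\Gamma_\ell$ satisfies $\hat X<S\le X^k$. Since $N_{X^k}(\hat X)=\hat XZ(X)^k$, some element of $S\cap Z(X)^k$ moves $O$. So $Z(X)$ meets $\ell$. The rest follows from Lemmas~\ref{twolines} and~\ref{struct}(i), as all fixed points of $X$ lie in the grid.
\end{proof}

\begin{La}\label{power2}
Suppose that $s+1=2^\alpha$, and let $Z$ be a central $2$-subgroup of $C$ containing every active $2$-element. Then $Z$ meets an $O$-line. In particular, if $s+1$ is a power of $2$ then $C$ has an active involution.
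\end{La}

\begin{proof}
Suppose that $Z$ meets no $O$-line, and let $X$ be a Sylow $2$-subgroup of $C$. Since $t+1\equiv2\pmod4$, a subgroup of index at most $2$ in $X$ is active. So $|X:Z|\le2$, and $X$ is Abelian. Choose an $O$-line $\ell$ with $4\nmid w(\ell)$, and a Sylow $2$-subgroup $S$ of $\Gamma_\ell$. Then $|S|\ge2^{\alpha-1}|X|$ and $S\cap Z^k=\hat Z$, so $S/\hat Z$ embeds in $(C/Z)^k$. As $\alpha\ge2$, we get $|X:Z|=2$ and $|S:\hat Z|\ge2^\alpha$.

If $\alpha\ge k$, then $SZ^k$ is a Sylow subgroup of $\Gamma$. So $S$ contains an element of $x_{(1)}Z^k$ for some $2$-element $x\notin Z$. Then the Abelian group $\langle x,Z\rangle$ meets $\ell$, so $x$ is active, a contradiction. Thus $\alpha\le m$, and $|C|<16$ by Lemma~\ref{basic}(i).

As $X$ is Abelian and acts non-trivially, $C\ne X$. Hence the odd part of $|C|$ is a prime $p\in\{3,5,7\}$. Let $p^i=(s+t)_p$, so $1\le i\le m$. Then $p^i$ divides $s-1=2(2^{\alpha-1}-1)$, which forces $2p^{i-1}\le\alpha-1\le m-1$. Also $p^{m-i}$ divides $(st+1)/(s+t)<2^m$. Together these give $(p/2)^{m-1}<m-1$, which is false.
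\end{proof}

\begin{La}\label{even}
If $Y\ne1$ is a maximal active $2$-subgroup of $C$, then $Z(Y)$ meets at least two $O$-lines.
\end{La}

\begin{proof}
Put $Z=Z(Y)$ and $E=C_C(Y)$. Then $\cP(E)$ has at least two $O$-lines, each with an even number of its points. By maximality, every $2$-element of $E$ fixing one of them lies in $Z$. If $\cP(E)$ is a grid, then $Z$ is the Sylow $2$-subgroup of $E$. Both line stabilisers in $E^m$ have even order, so we are done. If $\cP(E)$ is a dual grid, then $E$ is generated by some $\Delta_i\cap E$, whose elements each fix such a line. So $E=Z$.

Now let $\cP(E)$ be thick, of order $(s',t')$. We claim that $Z$ meets an $O$-line. If $s'+1$ is a power of $2$, this is Lemma~\ref{power2}. Otherwise Lemma~\ref{odd} gives a centraliser $J$ in $E$ for which $\cP(J)$ is a grid. Then $Z$ is the Sylow $2$-subgroup of $J$, so it splits, and the claim follows.

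Hence $E$ fixes an $O$-line of $\cP(E)$, and $Z$ is its Sylow $2$-subgroup. As $s't'+1$ is even, $|Z|^m$ does not divide $s'+1$. So the closed set $\cP(Z(E))$ does not lie on a line, and $Z(E)$ meets two $O$-lines. By Lemma~\ref{twolines}, $E$ is a $2$-group, so again $E=Z$.
\end{proof}

\begin{Cor}\label{activeodd}
If $h\in C$ is active of odd prime order $p$, then $p\mid s+1$. If also $C_C(h)$ is Abelian, then $h$ fixes exactly two $O$-lines.
\end{Cor}

\begin{proof}
Put $E=C_C(h)$. By Lemma~\ref{struct}, $\cP(E)$ is a grid or is thick, and it is a grid if $E$ is Abelian. If it is thick, Lemmas~\ref{odd}--\ref{even} give an Abelian subgroup of $E$ meeting two $O$-lines. Its centraliser $J$ in $E$ contains $h$, so $\cP(J)$ is a grid by Lemma~\ref{twolines}. In both cases apply Lemma~\ref{struct}(i).
\end{proof}

The last two lemmas show that a non-Abelian group can split only if some $\Delta_i$ is non-empty, in the cases that we need. The first uses the standard device of the centroid of a bilinear map.

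\begin{La}\label{leaf}
If a non-Abelian $p$-subgroup $R$ splits over $\ell_1,\ell_2$, then there are $z\in R$ of order $p$ and an index $i$ such that $z_{(i)}$ fixes $\ell_1$ or $\ell_2$.
\end{La}

\begin{proof}
Write $R^m=UW$ as above. Let $Z=Z(R)$ and $Z_2/Z=Z(R/Z)$. Then $Z$ and $C_R(Z_2)$ split. The images of $U$ and $W$ in $(R/Z)^m$ intersect trivially, so the proof of Lemma~\ref{struct}(ii) shows that $Z_2$ splits too. The groups $A=Z_2/Z$ and $B=R/C_R(Z_2)$ are Abelian, and commutation gives a non-zero biadditive map $b\colon A\times B\to Z$. Each of $A^m$, $B^m$, $Z^m$ is the direct sum of a part coming from $U$ and a part coming from $W$. In each case, write the projection onto the first part as a matrix $\rho=(\rho_{ij})$ of endomorphisms.

Since $\hat R$ normalises $U$ and $W$, we have
\[
\rho_{ij}b(x,y)=b(\rho_{ij}x,y)=b(x,\rho_{ij}y)\qquad(x\in A,\ y\in B).
\]
Hence the $\rho_{ij}$ generate a commutative ring $\Lambda$, with identity, of endomorphisms of $Z_0=[Z_2,R]$. Taking the commutator of elements of $U$ with images $(\rho_{ij}x)_i$ and $(\rho_{il}y)_i$ shows that $(\rho_{ij}\rho_{il}b(x,y))_i\in U$. So the image of $\rho$ on $\Lambda^m$ is closed under coordinatewise multiplication. The same holds for $1-\rho$.

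Let $V$ be a minimal $\Lambda$-submodule of $Z_0$, on which $\Lambda$ acts through a field $\mathbb F$. Then $\rho$ decomposes $\mathbb F^m$ into two subspaces closed under multiplication. Each has a basis of $0$--$1$ vectors with disjoint supports. If all $m$ of these vectors had weight at least $2$, then both bases would sum to the all-ones vector, which is impossible. So one of them is the $i$th unit vector for some $i$, and $V_{(i)}$ lies in $U$ or $W$.
\end{proof}

\begin{La}\label{leaf2}
Let $Y$ be an Abelian $2$-subgroup fixing $\ell_1$ and $\ell_2$. Suppose that $R\le N_C(Y)$ splits over these lines and that $|R:C_R(Y)|$ is an odd prime $p$. Then some $\Delta_i$ contains an involution.
\end{La}

\begin{proof}
The stabilisers of $\ell_1$ and $\ell_2$ in $R^k$ map to subspaces of $(R/C_R(Y))^k=\mathbb F_p^k$. These span $\mathbb F_p^k$ and both contain the all-ones vector. So one of them, say the first, has dimension greater than $k/2$. On it, some coordinate function, say the $i$th, differs from all the others. Thus for each $j\ne i$ there is $u_j\in R^k\cap\Gamma_{\ell_1}$ whose $j$th entry centralises $Y$ and whose $i$th entry does not. Elements of $R\setminus C_R(Y)$ act fixed-point-freely on $[Y,R]$. So for $1\ne y\in[Y,R]$, the iterated commutator of $\hat y$ with all the $u_j$ is a non-trivial element of $Y_{(i)}\cap\Gamma_{\ell_1}$.
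\end{proof}

\section{Primitive point actions of type SD}\label{s:SD}

In this section we derive a contradiction from the following hypothesis.

\begin{Hyp}\label{hypSD}
The group $G$ is point-primitive on $\Q$ of type SD, with socle $\Gamma=T^k$ and $k\ge3$. Thus Hypothesis~\ref{hypD} holds with $C=T$, and $G_O$ permutes the $k$ simple factors primitively.
\end{Hyp}

\begin{La}\label{sym}
If a Sylow subgroup $X$ of $T$ fixes exactly two $O$-lines, then the subgroup of $N_{G_O}(\hat X)$ fixing both lines is transitive on the simple factors.
\end{La}

\begin{proof}
By the Frattini argument, $N_{G_O}(\hat X)$ is primitive on the factors. Since $k\ge3$, a subgroup of index at most $2$ is transitive.
\end{proof}

\begin{Pro}\label{SD1}
The group $T$ contains an active involution.
\end{Pro}

\begin{proof}
Suppose not. By Lemma~\ref{power2}, $s+1$ has an odd prime divisor. Let $p$ be any such prime and $X$ a Sylow $p$-subgroup of $T$. Then $N_T(X)$ permutes the two lines of Lemma~\ref{odd}, so $4\nmid|N_T(X)|$.

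Suppose that $X$ is non-Abelian. By Lemmas~\ref{leaf} and~\ref{sym}, for one of these lines $\ell$, all of the groups $H_i=\{c\in T\mid c_{(i)}\in\Gamma_\ell\}$ are non-trivial. The $i$th projection of $\Gamma_\ell$ lies in $N_T(H_i)$, which fixes $\ell$ and so has odd order. Hence $|\Gamma_\ell|$ is odd. On the other hand, the centraliser of $(H_1)_{(1)}$ is point-transitive and permutes the fixed lines of $(H_1)_{(1)}$, which are pairwise disjoint. So $\Gamma_\ell$ is transitive on the $s+1$ points of $\ell$. As $s$ is odd, this is a contradiction. Thus $X$ is Abelian.

Let $x$ be an involution. Lemma~\ref{counts}(iii) with $\lambda=0$ shows that $p$ divides $|C_T(x)|$. So $T\not\cong\PSL_2(p^f)$, and we may assume that $x$ centralises some $y\in X$ of order $p$. If $X$ were cyclic, then $\langle y\rangle$ would meet the lines over which $X$ splits, and $x$ would be active. So $X$ is not cyclic, and $T\cong\PSL_n^\varepsilon(q)$ is as in Lemma~\ref{cfsg}(iii).

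Let $p'=3$ if $n=3$, and otherwise let $p'$ be a prime divisor of $e$. An element of order $p'$ in $N_T(X)$ is active, so $p'\mid s+1$ by Corollary~\ref{activeodd}. Hence the conclusion of Lemma~\ref{cfsg}(iii) holds for $p'$ as well. This is false if $n=3$. Otherwise the order $e'$ of $\varepsilon q$ modulo $p'$ is odd and $n<4e'$. But $4e'\le2(p'-1)<2e\le n$, a contradiction.
\end{proof}

\begin{Pro}\label{SD2}
For every maximal active $2$-subgroup $Y$ of $T$, the set $\cP(C_T(Z(Y)))$ is a grid. Moreover, some $\Delta_i$ contains an involution.
\end{Pro}

\begin{proof}
By Proposition~\ref{SD1}, $Y\ne1$. By Lemma~\ref{even}, $J=C_T(Z(Y))$ is active, so $Y$ is a Sylow $2$-subgroup of $J$. By Lemma~\ref{twolines}, either $\cP(J)$ is a grid, or $J=Y$ is elementary Abelian. If $Y$ is non-Abelian, then we are done by Lemma~\ref{leaf}. So assume that $Y$ is Abelian.

\smallskip
\emph{Step 1: $\cP(J)$ is not a dual grid.} Otherwise two of the $\psi_i$ are non-trivial, and some $y\in Y$ lies outside both kernels. As $k\ge3$, the group $\langle y\rangle$ meets two $O$-lines, so $C_T(y)$ is Abelian by Lemma~\ref{twolines}. Then $T\cong\PSL_2(2^f)$ and $Y$ is a Sylow subgroup. But $N_T(Y)$ is transitive on $Y\setminus\{1\}$ and preserves each $\ker\psi_i$, a contradiction.

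\smallskip
\emph{Step 2: the possibilities for $T$ and $Y$.} The number of $O$-lines of $\cP(J)$ is now $2$ or $q+2$, and so is $2$ modulo $4$. Hence a Sylow $2$-subgroup $X$ of $N_T(Y)$ satisfies $|X:Y|\le2$. We claim that $X$ is a Sylow subgroup of $T$ or $|Y|\le4$.

If $X$ is not a Sylow subgroup, then some $g\in N_T(X)$ does not normalise $Y$. The group $Y_0=Y\cap Y^g$ has index $2$ in $Y$ and is central in $X=YY^g$. As $X$ is not active, $Y_0$ meets no $O$-line. In the grid case, Lemma~\ref{struct}(ii) gives $|Y|\le4$. In the thick case, identify $\cP(Y)$ with $Y^m$, and take $x\in X\setminus Y$ and $1\ne z\in Y_0^m$. The $q+2$ common neighbours of $1$ and $z$ form an odd number of pairs $\{u,zu\}$. So $x$ stabilises a pair. It fixes no neighbour of $1$, so $z=uu^x$. Thus $Y_0\le[Y,x]$, which has order $2$. This proves the claim.

Hence $T$ is listed in Lemma~\ref{cfsg}(i). If $Y$ were cyclic, then its subgroup of order $2$ would meet an $O$-line. Then $N_T(Y)$ would be active and $Y$ would be a cyclic Sylow $2$-subgroup of $T$, which is impossible. So one of the following holds:
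\begin{itemize}
\item $Y$ is a Sylow $2$-subgroup of $\PSL_2(2^f)$, $\mathrm J_1$ or a Ree group;
\item $Y$ is a four-group in $\Alt_7$, $\mathrm M_{11}$ or $\PSL_2(q_0)$ with $q_0$ odd;
\item $Y$ is the Sylow $2$-subgroup of the diagonal torus of $\PSL_3^\varepsilon(q_0)$ with $q_0$ odd.
\end{itemize}
Choose $h\in N_T(Y)\setminus C_T(Y)$ of prime order $p$, where $p\mid2^f-1$ for $\PSL_2(2^f)$, $p=7$ for $\mathrm J_1$ and the Ree groups, and $p=3$ otherwise. In $\Alt_7$ take a product of two $3$-cycles, and in $\PSL_3^\varepsilon(q_0)$ take a permutation matrix.

In the grid case, $h$ fixes both $O$-lines $\ell_1,\ell_2$ of $\cP(J)$. In the thick case with $|Y|=4$, it fixes all $q+2$ of them. Indeed, if $u\in Y^m$ is collinear with $1$, then so is $uu^h=u^{h^2}$, and hence $1,u,u^h$ lie on a line.

\smallskip
\emph{Step 3: $T\not\cong\mathrm M_{11}$.} Otherwise $3\mid s+1$, as $h$ is active. A Sylow $3$-normaliser has order $144$, so by Lemma~\ref{odd} there is an active subgroup of order $8$. A maximal active $2$-subgroup containing it has cyclic centre, whose subgroup of order $2$ therefore meets two $O$-lines. All involutions are conjugate, so by Lemma~\ref{twolines} every involution centraliser is active. This contradicts the maximality of the four-group $Y$.

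\smallskip
\emph{Step 4: $\cP(J)$ is not thick.} Otherwise $Y=C_T(Y)$ is elementary Abelian, of order $2^f$ say. In particular, $\PSL_3^\varepsilon(q_0)$ occurs only as $\PSL_3(3)$. In every case, $N_T(Y)$ has a cyclic subgroup $F$ that is regular on $Y\setminus\{1\}$ and whose non-trivial elements have Abelian centralisers. By Corollary~\ref{activeodd}, these elements fix at most two $O$-lines. So $f\ge3$ by Step~2.

Suppose that an element of $F$ of prime order $p'$ fixes an $O$-line of $\cP(Y)$. Its only fixed point in $\cP(Y)$ is $O$, so $q\equiv1\pmod{p'}$. Hence the number of such lines that it fixes is $3$ modulo $p'$, and cannot be $1$ or $2$. Thus $F$ is semiregular on these lines, and $2^f-1$ divides $q/2+1$. This is impossible for $f\ge3$, as $q$ is a power of $2$.

\smallskip
\emph{Step 5: the grid case.} We have $p\mid s+1$. Let $R$ be a Sylow $p$-subgroup of $T$ containing $h$. By Lemma~\ref{odd}, $R$ splits over the only two $O$-lines that it fixes. If $R$ is cyclic, then $\langle h\rangle$ splits over these lines and meets both. By Lemma~\ref{twolines}, $h$ fixes no others, so they are $\ell_1,\ell_2$, and Lemma~\ref{leaf2} applies to $\langle h\rangle$. If $T=\PSL_3^\varepsilon(q_0)$ with $3\mid q_0-\varepsilon$, or $T=\Alt_7$ and $Y$ fixes three letters, then we may take $R\le N_T(Y)$. Then $R$ fixes $\ell_1$ and $\ell_2$, and Lemma~\ref{leaf2} applies to $R$.

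There remain $\PSL_2(3^f)$, $\PSL_3^\varepsilon(3^f)$, and $\Alt_7$ with $Y$ fixing one letter. Here $C_T(h)$ is Abelian, so the lines fixed by $R$ are again $\ell_1,\ell_2$. Thus $\langle Y,R\rangle$ fixes both. In $\Alt_7$ this subgroup is $\Alt_6$, contradicting the maximality of $Y$. In the other cases it contains a Sylow $3$-subgroup and lies in no proper parabolic subgroup, so it equals $T$. This contradicts Lemma~\ref{closure}, applied to the class of $h$.
\end{proof}

\begin{Pro}\label{SD3}
No $\Delta_i$ contains an involution.
\end{Pro}

\begin{proof}
Suppose that $\Delta_1$ does. For an $O$-line $\ell$, put $H_\ell=\{c\in T\mid c_{(1)}\in\Gamma_\ell\}$. These subgroups intersect pairwise trivially, are permuted by conjugation, and have union $\Delta_1\cup\{1\}$. Choose $\ell_1$ with $H=H_{\ell_1}$ of even order. Then $N=N_T(H)$ is the stabiliser of $\ell_1$ in $T$, and $C_T(h)\le N$ for $1\ne h\in H$.

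Let $Y$ be a maximal active $2$-subgroup containing a Sylow $2$-subgroup of $N$. Since $Y$ meets $\ell_1$, this is one of the two $O$-lines $\ell_1,\ell_2$ of the grid $\cP(C_T(Z(Y)))$. So $Y$ is a Sylow subgroup of $N$, it splits over $\ell_1,\ell_2$, and it fixes no other $O$-line. Also $|Y|\ge4$, as $Y$ is a Sylow subgroup of $C_T(Z(Y))$. Put $H'=H_{\ell_2}$, so that $\Delta_1\cap Y\subseteq H\cup H'$. Fix an involution $x\in H\cap Z(Y)$.

\smallskip
\emph{Step 1: $\cP(C_T(x))$ is a grid.} It contains a grid with at least $16$ points, so otherwise it is thick, of order $(s',t')$ say. As $|Y|^m$ divides $(s'+1)^2$, we have $4\mid s'+1$. Let $E$ be a maximal Abelian subgroup of $C_T(x)$ containing an element of odd prime order $p$. Then $x\in E$, so $\cP(E)$ is a grid or lies on a line, and $p\mid s'+1$. Hence $t'=s'+2$ by Lemma~\ref{basic}(iv). But $Y$ is a Sylow subgroup of $C_T(x)$, so $|Y|^m=(s'+1)_2^3$, a contradiction.

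\smallskip
\emph{Step 2: if $1\ne h\in H$ normalises $H^g\ne H$, then $H^g=H'$ and $[H,H']=1$.} Identify $c\in T$ with the point $O^{c_{(1)}}$, and let $y\in H^g$. The point $yh=hy^h$ is collinear with both $y$ and $y^h$, and is not on their line $\ell_1^g$. So $y=y^h$. Thus $H^g\le C_T(h)\le N$, and by the same argument $H^g$ centralises $H$. In particular $H^g\le C_T(x)$, so $\ell_1^g=\ell_2$ by Step~1.

\smallskip
\emph{Step 3: $H'$ is conjugate to $H$.} Suppose not. Then $N_T(Y)$ fixes $\ell_1$, so $Y$ is a Sylow subgroup of $T$. If $H\ne T$, then by Step~2 the involutions in conjugates of $H$ satisfy the hypotheses of Lemma~\ref{asch}. So in any case every involution lies in a conjugate of $H$, and by Step~2 every involution of $Y$ lies in $H$. Let $V=\Omega_1(Z(Y))$. Then $V_{(1)}$ fixes $\ell_1$, so $V^k$ does too, by Lemma~\ref{sym}. But $Z(Y)$ splits and meets $\ell_2$, so $V$ meets $\ell_2$, a contradiction.

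\smallskip
\emph{Step 4: pairs.} As $x$ normalises $H'$, Step~2 shows that $H'$ is the unique other conjugate of $H$ commuting with $H$. So the conjugates of $H$ fall into \emph{pairs}. Let $M$ be the stabiliser of $\{H,H'\}$, so that $|M:N|=2$, and let $X>Y$ be a Sylow $2$-subgroup of $M$. The product of involutions in $H\cap Y$ and $H'\cap Y$ lies outside $\Delta_1$, so $T$ has at least two classes of involutions. In particular $|Y|>4$, by Lemma~\ref{cfsg}(i) and the remark after that lemma. We claim:
\begin{equation}\label{star}
\text{if $y\in Y$, $|C_Y(y)|>4$ and $C_Y(y)\le X^g$, then $g\in M$.}
\end{equation}
Indeed, $C_Y(y)\cap Y^g$ has index at most $2$ in $C_Y(y)$, so it meets $\ell_1$ or $\ell_2$ by Lemma~\ref{struct}(ii). That line is $\ell_1^g$ or $\ell_2^g$, whence $g\in M$. Taking $y=1$ gives $N_T(X)\le M$, so $X$ is a Sylow subgroup of $T$.

\smallskip
\emph{Step 5: $H$ contains a four-group.} Otherwise $H\cap Y$ and $H'\cap Y$ have unique involutions $x$ and $x'$, and $z=xx'$ is central in $X$. For each conjugate $z'\ne z$ of $z$ in $X$, choose $g$ with $z^g=z'$ and $C_X(z')\le X^g$. If $z'\in Y$, then $C_Y(z')$ contains the group $\langle x,x',z'\rangle$ of order $8$. So $g\in M$ by~\eqref{star}, and $z'\in HH'\cap Y$. This forces $z'=z$. Thus $z^T\cap Y=\{z\}$.

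By the $Z^*$-theorem, some $z'$ as above exists, and it lies in $X\setminus Y$. Likewise $z\in X^g\setminus Y^g$, so $z$ is not a square in $C_X(z')$. Also $zz'=z'^x$. As $z'$ was arbitrary, the product of any two distinct commuting conjugates of $z$ is conjugate to $z$.

Let $y\in Y$. The cyclic group $\langle z'z'^y\rangle\le Y$ is inverted by $z'$. If it is non-trivial, then its involution is a product of two commuting conjugates of $z'$, and so equals $z$. If it contained an element $u$ of order $4$, then $ux$ would lie in $C_X(z')$ and have square $z$. Hence $z'^y\in\{z',z'z\}$, and $|Y:C_Y(z')|\le2$. But $z'$ interchanges $\ell_1$ and $\ell_2$, so $C_Y(z')$ meets neither. Lemma~\ref{struct}(ii) gives $|Y|\le4$, a contradiction.

\smallskip
\emph{Step 6: an involution in a conjugate of $H$ stabilises only its own pair.} Suppose that $y\in H^g\cap M$ is an involution, with $H^g\ne H,H'$. By Step~2, $y$ interchanges $H$ and $H'$. For each involution $h\in H$, the element $y^hy=hh^y$ commutes with $y$. So $y^h$ normalises $H^g$, and $h$ stabilises the pair containing $H^g$. Then some involution in a four-group of $H$ normalises $H^g$, contrary to Step~2.

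\smallskip
\emph{Step 7: $C_T(w)\le M$ for every involution $w\in HH'$.} We may assume that $w=yy'$ with involutions $y\in H$ and $y'\in H'$. As $|T:M|$ is odd, a Sylow $2$-subgroup of $C_T(w)$ containing $y$ stabilises a pair, and so lies in $M$ by Step~6. By Step~6 again, the only $C_T(w)$-conjugates of $y$ in it are $y$ and possibly $yw$. Apply the $Z^*$-theorem to $C_T(w)/\langle w\rangle$. It shows that $C_T(w)$ is the product of a normal subgroup $L$ of odd order and the stabiliser of $\{y,y'\}$, which lies in $M$. A four-group of $H$ containing $y$ acts on $L$. So $L$ is generated by the centralisers in $L$ of its involutions, and $L\le N$.

\smallskip
\emph{Step 8: conclusion.} Let $w\in HH'$ and $w'\in(HH')^g$ be commuting involutions, so that $w'\in M$. We show that $g\in M$. If $w'$ normalises $H$, then it centralises an involution of $H$. That involution lies in $M^g$ by Step~7, so $g\in M$ by Step~6. Otherwise $w'$ centralises a four-group of elements $hh^{w'}\in HH'$. This four-group lies in $M^g$, so one of its involutions normalises $H^g$. The previous argument then applies with the two pairs interchanged.

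Thus the involutions in conjugates of $HH'$ satisfy the hypotheses of Lemma~\ref{asch}. So $T$ has one class of involutions, contradicting Step~4.
\end{proof}

Propositions~\ref{SD2} and~\ref{SD3} contradict each other, so we have proved the following.

\begin{Thm}\label{thmSD}
Hypothesis~\ref{hypSD} is never satisfied.
\end{Thm}

\section{Primitive point actions of type HC, CD or PA}\label{s:PA}

These three types can be treated together.

\begin{Hyp}\label{hypP}
The group $G\le H\wr\Sym_r$ is point-primitive on $\Q$ of type HC, CD or PA, where $\cP=\Omega^r$ and $r\ge2$. The primitive group $H$, of type HS, SD or almost simple, is induced on $\Omega$ by the stabiliser of a coordinate. Its socle is $S$, and $S^r\le G$. Put $n=|\Omega|$, fix $\omega\in\Omega$, and let $K=S_\omega$ and $O=(\omega,\dots,\omega)$.
\end{Hyp}

Since $1\ne K\trianglelefteq H_\omega$, the group $K$ fixes only $\omega$. As $S$ is not a Frobenius group, some non-trivial element of $K$ fixes a second point of $\Omega$. For $Y\le S$, let $Y_{(i)}$ be its copy in the $i$th factor. A \emph{row} is an orbit of some $S_{(i)}$. Rows are closed sets, and $G$ permutes them transitively.

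\begin{La}\label{rows}
Every row is a partial ovoid.
\end{La}

\begin{proof}
Let $R=O^{S_{(1)}}$. Suppose first that $R$ lies on a line. The $S^r$-images of this line are fixed by $S_{(1)}$, so they form a spread. Then $K_{(1)}$ fixes every other line through $O$ pointwise. So the first coordinate is constant on each line outside the spread. Two points on different spread lines and with different first coordinates are therefore non-collinear and have at most two common neighbours. This contradicts $t\ge2$.

Now suppose that $R$ contains collinear points. As $S$ is perfect and $H$ is primitive, $R$ is a subquadrangle of some order $(s_1,t_1)$ with $s_1\ge2$ and $t_1\ge1$. For $j\ne1$, the $S_{(1)}S_{(j)}$-orbit of $O$ is closed, so it is a grid or is thick. If all of these are grids, then the same two lines serve all rows through $O$. The stabiliser of such a line in $S_{(i)}$ is transitive on its $s_1+1$ points in the $i$th row. Hence $(s+1)^2\ge(s_1+1)^{2r}=v$, which is false. So, passing to a thick subquadrangle, we may assume that $\cP=\Omega^2$. If $s_1=s$, then $st+1\ge(s+1)^3$, contrary to $t\le s^2$. Thus $s_1<s$.

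Let $\ell$ be a line of $R$ through $O$, with $\ell\cap R=\lambda\times\{\omega\}$. Take $(\alpha,\beta)\in\ell$ with $\beta\ne\omega$. The group $K_{(2)}$ fixes $\ell$ and moves this point, so $\ell$ has two points in $\{\alpha\}\times\Omega$. Hence $S_\alpha\times K$ fixes $\ell$, and its only fixed point $(\alpha,\omega)$ lies on $\ell$. For $\alpha'\in\lambda\setminus\{\alpha\}$, the point $(\alpha',\beta)$ is collinear with both $(\alpha,\beta)$ and $(\alpha',\omega)$, so it lies on $\ell$. Thus $\ell=\lambda\times\mu$ for some $\mu\subseteq\Omega$, and $K$ stabilises $\lambda$. It follows that
\[
s+1=(s_1+1)^2,\qquad st+1=(s_1t_1+1)^2,\qquad t=t_1(s_1t_1+2)/(s_1+2).
\]
So $t>t_1\ge2$. Lemma~\ref{basic}(ii) gives $t\ge s_1t_1$, whence $t_1>s_1$.

Let $1\ne g\in K$ fix a second point of $\Omega$. It fixes every line of $R$ through each of its fixed points. The closed set $\Fix_\Omega(g)\times\Omega$ contains a thick row, so it is a thick subquadrangle, and its lines all have the same size. Hence $\Fix_\Omega(g)$ gives a proper subquadrangle of $R$ of some order $(s_2,t_1)$ with $s_2\ge1$. Lemma~\ref{basic}(ii) now gives $s_1\ge t_1$, a contradiction.
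\end{proof}

\begin{Pro}\label{product}
We have $s+t\mid st+1$, $r\le3$ and $n>s+1$. Collinear points differ in every coordinate, and $|K|^{r-1}$ divides both $s-1$ and $t+1$.
\end{Pro}

\begin{proof}
By Lemma~\ref{rows}, $\col(g)=0$ for all $g\in S_{(1)}$. Taking $g$ fixed-point-free gives $s+t\mid st+1$. Also, an element of $S_{(i)}$ that fixes a line fixes it pointwise. So if $1\ne Y\le K$ and $Y_{(1)}$ fixes a line, then $\Fix_\Omega(Y)\times\Omega^{r-1}$ is a subquadrangle of order $(s,t')$ by \cite[2.3.1]{FGQ}. Here $1\le t'\le t/s\le s$.

Apply this to $W=\{\omega\}\times\Omega^{r-1}$, the fixed set of $K_{(1)}$. If $W$ is a partial ovoid, then $n^{r-1}\le st+1$. If not, then $n=(st+1)/(st'+1)\equiv1\pmod s$. In both cases $n\ge s+1$, so $r\le3$. If $n=s+1$, then $r=3$ and $t=s+2$. A non-trivial element of $K_{(1)}$ then fixes at most $n^2$ points, since $s\ge4$ forces $t'=1$. But some such element fixes at least $2n^2$ points. Hence $n>s+1$.

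Suppose that $W$ is not a partial ovoid. Then $r=3$ and $n^2=(s+1)(st'+1)$, with $n=1+js$ and $j\ge2$. So $s+1$ divides $(j-1)^2$, and $n^2>j^2s^2>(s+1)(s^2+1)$. This contradicts $t'\le s$. Therefore collinear points differ in every coordinate. In particular, an element of $S^r$ that has a trivial entry and fixes a line fixes it pointwise.

The pointwise stabiliser of a line in $S^r$ has the form $J_1\times\dots\times J_r$. At most one $J_i$ is non-trivial. Otherwise we would have a proper chain of subquadrangles of orders $(s,t)$, $(s,t')$, $(s,t'')$, giving $t\ge st'\ge s^2$ and contradicting $\gcd(s,t)=1$. So on each orbit of $K^r$ on lines through $O$, some $r-1$ of the factors act semiregularly. Hence $|K|^{r-1}$ divides $t+1$.

If some line has some $J_i\ne1$, we may take $i=1$, and we put $Y=J_1$. Otherwise put $Y=1$. Let $\Q'$ be the subquadrangle $\Fix_\Omega(Y)\times\Omega^{r-1}$, of order $(s,t')$. In both cases $L=S_{(2)}\cdots S_{(r)}$ is semiregular on the lines of $\Q'$. The $L$-orbits form an equitable partition of the collinearity graph of $\Q'$. The quotient matrix has zero diagonal, and its entries are divisible by $|K|^{r-1}$, the order of a point stabiliser in $L$. So its integer eigenvalues are divisible by $|K|^{r-1}$, and we are done if $s-1$ is one of them.

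Otherwise the eigenvalues are $s(t'+1)$, once, and $-(t'+1)$. As the trace is zero, $|\Fix_\Omega(Y)|=s+1$, so $n^{r-1}=st'+1$. Since $n>s+1$, this forces $Y\ne1$, $r=2$ and $2\le t'\le s$. But then
\[
v\ge(s+1)(s^2t'+1)>(s^2+1)(st'+1)\ge n^2,
\]
a contradiction.
\end{proof}

\begin{Thm}\label{thmPA}
If Hypothesis~\ref{hypP} holds, then $G$ has type PA, $r=2$, and the conditions in Table~\ref{tab} hold.
\end{Thm}

\begin{proof}
For types HC and CD, we have $K\cong T$ and $v$ is a power of $|T|$. Then every prime dividing $s+1$ divides $s-1$, and $4\mid s-1$. This gives $s=1$, which is false. So $G$ has type PA and $S=T$.

A prime dividing $|K|$ divides $s-1$ and $t+1$. Hence it divides $s+t$, $st+1$ and $n$. So $K$ contains no non-trivial Sylow subgroup of $T$, and $|K|$ is even by Lemma~\ref{cfsg}(iv). Every other prime divisor of $|T|$ divides $s+t$, by Lemma~\ref{counts}(ii) applied to an element of $T_{(1)}$. Thus $\pi(s+t)=\pi(|T|)$.

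Let $p$ be an odd prime dividing $s+1$. Then $p$ divides neither $|K|$ nor $t+1$. So the number of lines has $p$-part $(st+1)_p$, and some line is fixed by a subgroup of $T^r$ of order $(s+1)_p$. This subgroup is semiregular on points, so it projects faithfully to the first factor. Therefore the odd part $a$ of $s+1$ divides $n$, and $a^{r-1}$ divides $st+1$. In particular, $a\mid t-1$.

Finally, suppose that $r=3$. Then $4\mid s-1$, so $s+1=2a$. Since $a^2\mid st+1$ and $s+t\mid s^2-1$, the integer $(st+1)/(s+t)<s$ is divisible by $a$. So it equals $(s+1)/2$. This gives $t=s+2$ and $n=s+1$, contradicting Proposition~\ref{product}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Type HS is excluded by Di and Feng \cite[Theorem~4.1]{DF}. Their result also covers type SD with socle $T^2$, because that socle is itself primitive of type HS. The other groups of type SD are excluded by Theorem~\ref{thmSD}. Theorem~\ref{thmPA} deals with types HC, CD and PA. For type TW the socle $T^r$ is point-regular, and the normaliser of a simple factor in a point stabiliser induces all inner automorphisms of that factor. So Proposition~\ref{arith} applies. \qed

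\section{Discussion and open problems}\label{s:open}

For a fixed simple group, the conditions for type TW leave essentially one family of orders.

\begin{Pro}
For each non-Abelian finite simple group $T$, there are only finitely many orders $(s,t)$ with $t\ne s+2$ such that $s+t\mid st+1$ and $(s+1)(st+1)$ is a power of $|T|$.
\end{Pro}

\begin{proof}
In the identity
\[
(st+1)+(s+t)+(s+1)^2=(s+1)(s+t)+2(s+1),
\]
all five terms have their prime divisors in $\pi(|T|)$. If a proper subsum vanishes, then a term on the left equals a term on the right, and this happens only when $t=s+2$. Otherwise the $S$-unit theorem~\cite{Ev} allows only finitely many values for the ratios of the terms. One of these ratios is $(s+1)/2$, and $t\le s^2$.
\end{proof}

The conditions in Table~\ref{tab} are not contradictory by themselves. For type TW they hold for the order $(q-1,q+1)$ with $q=|T|^{r/3}$, whenever $3\mid r$. For type PA, the order $(s,s^2-s-1)$ with $|\Omega|=s^2-1$ satisfies the divisibility conditions whenever $|K|$ divides $s-1$. The methods of Section~\ref{s:diag} do not carry over to type TW, because a fixed subquadrangle need not inherit a large point stabiliser. The following two problems isolate these obstacles to the conjecture of~\cite{BPP}.

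\begin{Prob}
Can a direct power of a non-Abelian finite simple group act regularly on the points of a generalised quadrangle of order $(q-1,q+1)$?
\end{Prob}

\begin{Prob}
Can a generalised quadrangle of order $(s,s^2-s-1)$ admit a point-primitive group of type PA?
\end{Prob}

\end{document}
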